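\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\renewcommand{\P}{\mathbb P}
\renewcommand{\phi}{\varphi}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem*{lemma}{Lemma}

\title[Rational discs and the Siciak-Zahariuta function]
{The Siciak-Zahariuta Extremal Function\\ and an Explicit Rational Disc}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of L\'arusson and
Sigurdsson that Lempert's disc formula for the Siciak-Zahariuta extremal
function holds for every connected open subset of complex affine space.
The almost extremal discs are rational and are given by a single formula.
Their poles are controlled by Rouch\'e's theorem and the constant term of
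a polynomial.
\end{abstract}

\maketitle

\section*{Introduction}

\noindent
A function $u$ on $\C^n$ has \emph{minimal growth} if
$u\leq\log^+\|\cdot\|+C$ for some constant $C$, and the plurisubharmonic
functions with this property form the class $\mathcal L$. The
Siciak-Zahariuta extremal function of a set $X\subset\C^n$ is
\[
V_X=\sup\{u\in\mathcal L: u\leq 0\text{ on }X\}.
\]
Its basic theory may be found in \cite[Chapter 5]{K}.

Since the work of Poletsky \cite{P}, many suprema of this kind have been
rewritten as infima over analytic discs. For $V_X$, the discs lie in
projective space and have their boundaries in $X$, and the quantity to be
minimized is a sum $J$ of logarithms, one for each pole of the disc.
Lempert found such a formula for convex sets \cite[Appendix]{Mo}.
L\'arusson and Sigurdsson proved it for all connected open sets, with any
finite number of poles allowed \cite[Theorem 3]{LS2}. Their result was
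extended to weights by Magn\'usson and Sigurdsson \cite{MS}, and Magn\'usson
\cite{Ma} later derived it from work of L\'arusson and Poletsky \cite{LP}.
Versions for disconnected sets and for algebraic varieties appear in
\cite{LS3} and \cite{DF}.

The purpose of this note is to give a simpler proof of the theorem of
L\'arusson and Sigurdsson, which is Theorem 2 below. The idea is as
follows. Take a polynomial disc $h$ in $\C^n$ and a loop $\gamma$ in $X$
given by a Laurent polynomial. For a polynomial $s$ with $s(0)\neq0$ and
$|s|<1$ on the unit circle, and for a large integer $N$, consider
\[
f=\frac{s\,h+\zeta^N\gamma}{s+\zeta^N}.
\]
This disc has the same centre as $h$, and its boundary is close to $\gamma$
wherever $s(h-\gamma)$ is small compared with $1-|s|$. The denominator is
monic with all its zeros in the unit disc, so $J(f)\leq-\log|s(0)|$. It
only remains to choose $h$, $\gamma$, and $s$. They come, respectively,
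from Poletsky's theorem, the connectedness of $X$, and the Weierstrass
approximation theorem.

The first two sections contain the known facts that we need, with full
proofs, including the required case of Poletsky's theorem. Along the way
we recover, as Theorem 1, the formulas of \cite{LS2} for arbitrary open
sets; these are not used later. We then compare our argument with its
predecessors, and in the last section we prove Theorem 2.

\section*{The functional $J$ and the easy inequality}

\noindent
Let $\D$ be the open unit disc and $\sigma$ be normalized arc length on
the unit circle $\T$. We write $\A_Y$ for the set of analytic discs in a
complex manifold $Y$, meaning maps into $Y$ that are holomorphic near
$\overline\D$. The envelope of a functional $H$ with respect to a set $\B$
of discs is
\[
E_\B H(z)=\inf\{H(f): f\in\B,\ f(0)=z\}.
\]
Write $\P^n=\C^n\cup H_\infty$. For $f\in\A_{\P^n}$ with $f(0)\in\C^n$, set
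\[
J(f)=-\sum_{a\in\D,\ f(a)\in H_\infty} m_f(a)\log|a|,
\]
where $m_f(a)$ is the multiplicity with which $f$ meets $H_\infty$ at $a$.
By convention, $J(f)=\infty$ if $f(0)\in H_\infty$, and $V_X=\infty$ on
$H_\infty$, so only centres in $\C^n$ need to be considered. For an open
set $X\subset\C^n$, let $\A_{\P^n}^X$ consist of those $f\in\A_{\P^n}$ for
which $f(\T)\subset X$.

The following inequality is known; our proof is essentially the one in
\cite{MS}.

\begin{proposition}
If $u\in\mathcal L$ and $f\in\A_{\P^n}$ has $f(0)\in\C^n$, then
\[
u(f(0))\leq J(f)+\int_\T u\circ f\,d\sigma.
\]
In particular, $V_X\leq E_{\A_{\P^n}^X}J$ for every open set $X\subset\C^n$.
\end{proposition}

\begin{proof}
Let $q$ be the monic polynomial whose zeros are the points of
$\overline\D$ that $f$ sends to $H_\infty$, with multiplicities. Then $qf$
is a holomorphic map into $\C^n$ near $\overline\D$. Off the zeros of $q$,
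the function $u\circ f+\log|q|$ is subharmonic and at most
$\log\max\{|q|,\|qf\|\}+C$, so it extends subharmonically across them. Now
apply the sub-mean value inequality, noting that $\log|q(0)|=-J(f)$ and
$\int_\T\log|q|\,d\sigma=0$.
\end{proof}

\section*{The Poisson envelope and the formulas for arbitrary open sets}

\noindent
A standard compactness argument will be needed twice.

\begin{proposition}
Let $(g_\alpha)$ be a nonempty family of upper semicontinuous functions
$\T\to[0,\infty)$ with $\int_\T\inf_\alpha g_\alpha\,d\sigma<t$. Then there
are a partition of $\T$ into arcs $I_1,\dots,I_m$ and indices
$\alpha_1,\dots,\alpha_m$ such that
$\sum_j\int_{I_j}g_{\alpha_j}\,d\sigma<t$.
\end{proposition}

\begin{proof}
The infimum is upper semicontinuous, so there is a continuous function
$v>\inf_\alpha g_\alpha$ with $\int_\T v\,d\sigma<t$. The open sets
$\{g_\alpha<v\}$ cover $\T$, so every sufficiently short arc lies in one
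of them.
\end{proof}

For an upper semicontinuous function $\phi:\C^n\to[0,\infty)$, define
\[
P\phi(z)=\inf\Big\{\int_\T\phi\circ h\,d\sigma:
h:\C\to\C^n\text{ polynomial},\ h(0)=z\Big\}.
\]
Constant maps show that $0\leq P\phi\leq\phi$. The next result is a
special case of Poletsky's theorem \cite{P}; see also \cite{BS} and
\cite[Section 2]{LS1}. We prove it by his method, which is brief here
because the discs may go anywhere in $\C^n$.

\begin{proposition}
The function $P\phi$ is plurisubharmonic. Hence, if $\phi$ has minimal
growth and vanishes on $X$, then $P\phi\leq V_X$.
\end{proposition}

\begin{proof}
For a polynomial map $p$ with $p(0)=0$, put
$\phi_p(z)=\int_\T\phi(z+p(\xi))\,d\sigma(\xi)$. As $\phi$ is locally
bounded, Fatou's lemma shows that $\phi_p$ is upper semicontinuous.
Hence so is $P\phi=\inf_p\phi_p$.

Let $z,b\in\C^n$ and $t>\int_\T P\phi(z+\zeta b)\,d\sigma(\zeta)$. We must
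show that $P\phi(z)<t$. Proposition 2, applied to the functions
$\zeta\mapsto\phi_p(z+\zeta b)$, gives arcs $I_j$ and polynomial maps
$p_j$ with $p_j(0)=0$ such that
\begin{equation}
\int_\T\int_\T\phi\Big(z+\zeta b+\sum_j\tau_j(\zeta)\,p_j(\xi)\Big)
\,d\sigma(\xi)\,d\sigma(\zeta)<t,
\end{equation}
where $\tau_j$ is the characteristic function of $I_j$. The Fej\'er means
of $\tau_j$ converge to it boundedly and almost everywhere. So, by
Fatou's lemma again, (1) also holds for some Laurent polynomials $\tau_j$.
Let $N\geq1$ exceed the orders of their poles at $0$. For each $c\in\T$,
\[
h_c(\zeta)=z+\zeta b+\sum_j\tau_j(\zeta)\,p_j(c\zeta^N)
\]
is a polynomial map with $h_c(0)=z$, so
$P\phi(z)\leq\int_\T\phi\circ h_c\,d\sigma$. The mean of the right-hand
side over $c\in\T$ is the double integral in (1). Thus $P\phi(z)<t$.
\end{proof}

We pause to deduce Theorems 1 and 2 of \cite{LS2}. In the terminology of
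that paper, a set $\B\subset\A_{\P^n}^X$ is \emph{good} if it contains the
constant discs in $X$ and $E_\B J$ is finite, upper semicontinuous, and of
minimal growth on $\C^n$.

\begin{theorem}[L\'arusson and Sigurdsson]
Let $X\subset\C^n$ be open and $\B\subset\A_{\P^n}^X$ be good. Put
$\phi=E_\B J$ and
$H_\B(f)=J(f)+\int_{\T\setminus f^{-1}(X)}\phi\circ f\,d\sigma$.
Then, on $\C^n$,
\[
V_X=E_{\A_{\P^n}}H_\B=E_{\A_{\C^n}}H_\B,
\]
and this function is the largest plurisubharmonic minorant of $\phi$.
\end{theorem}

\begin{proof}
Since $\phi=0$ on $X$, the integral may be extended over $\T$. By
Proposition 1, $V_X\leq\phi$, and therefore, by the same proposition,
$V_X(f(0))\leq H_\B(f)$. As $J$ vanishes on discs in $\C^n$, Proposition 3
gives
\[
V_X\leq E_{\A_{\P^n}}H_\B\leq E_{\A_{\C^n}}H_\B\leq P\phi\leq V_X.
\]
So $V_X=P\phi$ is a plurisubharmonic minorant of $\phi$. Any other such
minorant lies in $\mathcal L$ and is nonpositive on $X$, so it is at most
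$V_X$.
\end{proof}

\section*{Relationship to earlier proofs in the connected case}

\noindent
We keep the overall plan of \cite{LS2}, which is to establish a chain
\[
V_X\leq E_{\A_{\P^n}^X}J\leq P\phi\leq V_X
\]
for a suitable auxiliary function $\phi$. We also take from that paper the
use of connectedness: finitely many points of $X$ are joined into a loop
that spends very little time on the connecting paths.

The difficulty is the middle inequality. The proofs in \cite{LS2},
\cite{MS}, and \cite{Ma} (the last by way of \cite{LP}) quote Poletsky's
theorem for the right-hand inequality and then carry out his construction
a second time, under additional constraints, for the middle one. They
build a family of discs parametrized by $\T$, lifted to
$\C^{n+1}\setminus\{0\}$, and approximate it using Fourier series. They
twist the result into a holomorphic map of the bidisc that has to avoid
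the origin, and select one disc in the bidisc by averaging. In
\cite{LS2} there is also a reduction to smoothly bounded domains.

Here all these steps are replaced by formula (3) below. It amounts to
putting $\xi=\zeta^N$, as Poletsky does, in the linear fractional discs
$\xi\mapsto(sh+\xi\gamma)/(s+\xi)$, which are close relatives of the good
discs of \cite{LS2}. The new point is to let the pole $-s$ depend
polynomially on $\zeta$. The denominator is then a monic polynomial, and
the product of its zeros can be read off exactly. Rouch\'e's theorem was
applied to equations of a similar form, in a study of the Lelong
functional, by Drinovec Drnov\v sek and Forstneri\v c
\cite[Section 3]{DF}.

\section*{Lempert's formula by means of rational discs}

\noindent
Let $X$ be a nonempty open subset of $\C^n$. For $x\in X$ and $z\in\C^n$,
set
\[
d(x)=\min\{1,\operatorname{dist}(x,\C^n\setminus X)\},\qquad
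\rho(z,x)=\log\Big(1+\frac{\|z-x\|}{d(x)}\Big).
\]
The function $\rho$ is continuous and nonnegative on $\C^n\times X$.

\begin{lemma}
Let $h:\C\to\C^n$ be a polynomial map and $\gamma:\T\to X$ be continuous,
and suppose that $\int_\T\rho(h,\gamma)\,d\sigma<t$. Then there is a
rational disc $f\in\A_{\P^n}^X$ with $f(0)=h(0)$ and $J(f)<t$.
\end{lemma}

We first show how the Lemma yields the main theorem.

\begin{theorem}[L\'arusson and Sigurdsson]
For every connected open subset $X$ of $\C^n$,
\[
V_X=E_{\A_{\P^n}^X}J.
\]
Moreover, the infimum may be taken over rational discs only.
\end{theorem}

\begin{proof}
If $X$ is empty, both sides are $\infty$. Otherwise, let $z\in\C^n$ and
$t>V_X(z)$. By Proposition 1, it suffices to find a rational disc
$f\in\A_{\P^n}^X$ with $f(0)=z$ and $J(f)<t$.

The function $\phi=\inf_{x\in X}\rho(\cdot,x)$ is nonnegative and upper
semicontinuous, has minimal growth, and vanishes on $X$. By Proposition 3,
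$P\phi(z)<t$, so there is a polynomial map $h$ with $h(0)=z$ and
$\int_\T\phi\circ h\,d\sigma<t$. Proposition 2, applied to the functions
$\rho(h,x)$, $x\in X$, gives a partition of $\T$ into consecutive arcs
$I_1,\dots,I_m$ and points $x_1,\dots,x_m\in X$ with
\[
\sum_j\int_{I_j}\rho(h,x_j)\,d\sigma<t.
\]
Since $X$ is connected, we can join each $x_j$ to $x_{j+1}$ by a path in
$X$, where $x_{m+1}=x_1$. Let $K$ be the union of these paths and $M$ be
the maximum of $\rho$ on the compact set $h(\T)\times K$. Define a loop
$\gamma:\T\to K$ that equals $x_j$ on $I_j$, except on a final subarc of
measure $\delta$, where it runs along the path to $x_{j+1}$. For small
$\delta>0$,
\[
\int_\T\rho(h,\gamma)\,d\sigma\leq
\sum_j\int_{I_j}\rho(h,x_j)\,d\sigma+mM\delta<t,
\]
and the Lemma provides $f$.
\end{proof}

\begin{proof}[Proof of the Lemma]
The hypotheses survive uniformly small changes of $\gamma$, so by the
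Weierstrass theorem we may assume that the components of $\gamma$ are
Laurent polynomials. By the same theorem, there is a polynomial $p$ with
\[
\Re p>\rho(h,\gamma)\ \text{ on }\T,\qquad
\Re p(0)=\int_\T\Re p\,d\sigma<t.
\]
Let $s$ be a Taylor polynomial of $e^{-p}$ at the origin, of order so high
that
\begin{equation}
|s|<e^{-\rho(h,\gamma)}
=\frac{d(\gamma)}{d(\gamma)+\|h-\gamma\|}\leq1\qquad\text{on }\T.
\end{equation}
Choose $N>\deg s$ so large that $\zeta^N\gamma(\zeta)$ is a polynomial map
vanishing at $0$, and set
\begin{equation}
f(\zeta)=\frac{s(\zeta)h(\zeta)+\zeta^N\gamma(\zeta)}{s(\zeta)+\zeta^N}.
\end{equation}
After cancellation of common factors, this is an analytic disc in $\P^n$.
Since $s(0)=e^{-p(0)}\neq0$, we have $f(0)=h(0)$. On $\T$, by (2),
\[
\|f-\gamma\|=\frac{|s|\,\|h-\gamma\|}{|s+\zeta^N|}
\leq\frac{|s|\,\|h-\gamma\|}{1-|s|}<d(\gamma),
\]
so $f(\T)\subset X$.

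Finally, $s+\zeta^N$ is monic of degree $N$, and by (2) and Rouch\'e's
theorem, all its zeros $a_1,\dots,a_N$ lie in $\D$. The disc $f$ meets
$H_\infty$ in $\D$ only at these zeros, with at most their multiplicities.
Therefore
\[
J(f)\leq-\log|a_1\cdots a_N|=-\log|s(0)|=\Re p(0)<t.\qedhere
\]
\end{proof}

\end{document}
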